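\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf On interacting chiral bosons and Siegel symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A chiral $2k$-form potential on a $(4k+1)$-space may be defined modulo closed
forms, as in the Henneaux-Teitelboim (HT) formulation, or only modulo exact
forms. Mezincescu and Townsend realized the second option for the free theory
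in flat spacetime, starting from Siegel's action. We realize it for general
self-interactions and in curved spacetime, by means of a manifestly covariant
action whose Siegel gauge transformations are exact, polynomial and independent
of the interaction. From this action we derive a Hamiltonian model with a
quadratic chirality constraint, and a $\kappa$-symmetric M5-brane action of
Siegel type. We show that the solutions corresponding to each HT solution are
parametrized by the degree-$2k$ cohomology of space, and that the M5-brane
interactions drive these extra modes.
\end{abstract}

\tableofcontents

\section{Introduction}

By an ``interacting chiral boson'' we shall mean a $2k$-form potential $\cA$,
on an oriented Lorentzian spacetime of dimension $4k+2$, whose field strength
$\cF=d\cA$ obeys a nonlinear self-duality condition. In terms of
$\cF^\pm=\frac12(1\pm\star)\cF$, this condition is \cite{AEM,EM}
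\be\label{SD}
\cF^-=R(\cF^+)\,,\qquad \delta\cV(P)=R(P)\wedge\delta P\,.
\ee
The interaction $\cV$ is the volume form times any smooth Lorentz-scalar
function of a self-dual $(2k+1)$-form $P$, and the second equation defines the
anti-self-dual form $R$. The free theory has $\cV=0$.

Hamiltonian formulations require a time/space split, for which we adapt the
notation of \cite{MT}.
\begin{itemize}
\item Electric and magnetic parts. In coordinates $(t,\sigma^i)$ we write
$\cF=dt\wedge E+\mathcal{B}$, or $\cF=(E,B)$ for short, where $B$ is the tensor
density dual to the spatial form $\mathcal B$. For
$\cA=dt\wedge\mathbb{A}+A$ we have $E=\dot A-\rd\mathbb{A}$ and
$B=\nabla\times A$, where $\rd$ is the spatial exterior derivative. We identify
top forms with densities, so that
\be\label{wedge}
\cF\wedge\cF'=E\cdot B'-B\cdot E'\,.
\ee
\item Duality. We fix the sign of $\star$ by $\star(E,B)=(B,E)$ in an
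orthonormal frame; this is opposite to the convention of \cite{MT}. The product
\eqref{wedge} vanishes for two forms of the same duality, and is a
non-degenerate pairing between forms of opposite duality.
\item Cross products. For a spatial vector $w$ and spatial $2k$-forms $C,C'$ we
set $w\times C=*(w\wedge C)$ and $C\times C'=*(C\wedge C')$, where $*$ is the
spatial Hodge dual. Then $(w\times C)\cdot C'=w\cdot(C\times C')$.
\end{itemize}
When it is solved for $E$, the condition \eqref{SD} takes the form
\be\label{EH}
E=H(B)\,,\qquad H:=\partial\cH/\partial B\,.
\ee
The free theory has $\cH=\frac12|B|^2$, and in general Lorentz invariance
requires $H\times H=B\times B$ \cite{BLST}. The Henneaux-Teitelboim (HT)
Lagrangian density \cite{FJ,HT,BLST}
\be\label{HT}
\cL_{HT}=E\cdot B-2\cH(B)
\ee
yields only the curl of \eqref{EH}. Correspondingly, its gauge transformations
shift $A$ by any time-dependent {\it closed} form \cite{BH,Bandos}, whereas
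those of \eqref{EH} shift $A$ by an {\it exact} form.

Mezincescu and Townsend \cite{MT} traced this difference to the choice between
a linear and a quadratic chirality constraint in phase space. For the free
theory in a locally Minkowski spacetime they reduced Siegel's Lagrangian
\cite{Siegel} to\footnote{We set their constant $\gamma$ to Siegel's value
$\gamma=1$.}
\be\label{LMT}
\cL=\tfrac12\left(|E|^2-|B|^2\right)+\tfrac12\lambda|E-B|^2\,,
\ee
and they found its Hamiltonian form. Their ``Siegel symmetry'' transformation
of $\lambda$ involves $N=(E-B)/|E-B|$, which is undefined on every solution.
They expected, but did not show, that the inequivalence to the HT formulation
would survive both self-interactions, such as those of the M5-brane, and
coupling to gravity.

To settle this one first needs an interacting action of Siegel type. Any
equation can be squared and multiplied by a Lagrange multiplier, but the
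resulting action has zero stress tensor on shell, so it cannot describe the
coupling to gravity or to the embedding of a brane. Kavalov and Mkrtchyan
\cite{KM} adapted Siegel's action and its gauge symmetry to 6D and 10D
supergravity, where self-duality is linear in $\cF$. For nonlinear
self-duality, and for the M5-brane in particular, the lack of a Siegel action
was noted by Pasti, Sorokin and Tonin (PST) \cite{PST98}, and its existence was
suggested in \cite{MMM}. We know of no later construction. The known covariant
actions for \eqref{SD} use instead a scalar with nowhere-null gradient
\cite{PST96,BLNPST,AEM,Ferko}, or a second propagating chiral field
\cite{Sen,Van,Hull}, or an extra dimension \cite{ACHST,EJM}; alternatively,
\eqref{SD} is imposed by hand \cite{CNS}.

Our main purpose is to supply the missing action. We obtain the following
results.
\begin{itemize}
\item For any $k$, any $\cV$ and any oriented Lorentzian spacetime, the
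Lagrangian \eqref{L} below has precisely \eqref{SD} as its field equation. It
has an exact Siegel symmetry, with polynomial transformations that do not
depend on $\cV$.
\item Whenever \eqref{SD} can be put in the form \eqref{EH}, this Lagrangian has
a Hamiltonian form with a quadratic chirality constraint. It gives the same
Einstein and matter equations as the HT theory, but for each HT solution on a
space $X$ it has a family of gauge-inequivalent solutions, which is an affine
space for $H^{2k}_{\rm dR}(X)$.
\item The construction gives a $\kappa$-symmetric action for the M5-brane.
\item For $k\ge1$, no gauge transformation of the free theory that is
continuous at $\cF=0$ can shift the multiplier of \eqref{LMT} there. In 6D we
find all shifts of a general multiplier that are possible.
\end{itemize}
We explain the idea in 2D, and then give the derivations for 6D in a notation
that applies unchanged to higher dimensions. All of our results are classical.

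\section{2D chiral bosons and quadratic constraints}\label{sec:2D}

For $k=0$ we have $A=\phi$ and $(E,B)=(\dot\phi,\phi')$. Let us ignore Lorentz
invariance for the moment, and consider
\be
\tilde\cL=\pi\dot\phi-h(\pi,\phi')-\tfrac14\mu(\phi'-\pi)^2\,.
\ee
The field equations are equivalent to
\be
\pi=\phi'\,,\qquad \dot\phi=h_\pi\,,\qquad \dot\pi=(h_{\phi'})'\,.
\ee
The multiplier has dropped out, so it cannot compensate for a term in $h$ that
is linear in $\phi'-\pi$. For example, $h=2\cH(\phi')$ would give \eqref{HT} if
the constraint were linear, but here it gives $\dot\phi=0$.

The constraint is preserved for all initial data only if $h_\pi-h_{\phi'}$ is
constant on the constraint surface. This constant merely shifts $\dot\phi$, and
we set it to zero. Up to terms that can be absorbed into $\mu$, we must then
have $h=2\cH(b)$ for some function $\cH$, where
\be
b=\tfrac12(\phi'+\pi)\,,\qquad q=\tfrac12(\phi'-\pi)\,.
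\ee
For fixed $\mu$, the $\pi$ and $\phi$ equations now become
\be\label{2Dsplit}
(\dot\phi,\phi')=(H(b),b)+(-\mu q,q)\,,\qquad
\dot b=[H(b)]'\,,\qquad \dot q=-(\mu q)'\,.
\ee
Thus $d\phi$ is the sum of two decoupled closed forms. The first is the
interacting chiral boson. The second is a free one with velocity $\mu$, and it
is removed by the $\mu$ equation. In the free case this is the familiar view of
Siegel's multiplier as a metric component seen by only one chirality
\cite{Siegel,GS}. It is this decomposition that we shall generalise.

\section{6D nonlinear chiral 2-form electrodynamics}\label{sec:6D}

We begin with the Hamiltonian model. We then present the covariant action and
its gauge invariances, derive the Hamiltonian model from it, and compare the
result with the HT theory.

\subsection{A quadratic chirality constraint}\label{ssec:ham}

Let $D$ be the momentum conjugate to $A$. The 2D analysis suggests
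\be\label{L2}
\tilde\cL_{(2)}=E\cdot D-2\cH(b)-q\cdot\mu q\,,\qquad
b=\tfrac12(B+D)\,,\quad q=\tfrac12(B-D)\,,
\ee
where the multiplier $\mu$ is either a scalar or a symmetric matrix. In both
cases its equation is $q=0$. The $D$, $A$ and $\mathbb A$ equations are
\be\label{L2eqs}
E=H(b)-\mu q\,,\qquad \dot D=\nabla\times\left[H(b)+\mu q\right],\qquad
\partial_jD^{ij}=0\,.
\ee
For $q=0$ the first is $E=H(B)$, and the other two are then Bianchi identities.
The field equations are therefore equivalent to \eqref{EH} together with $D=B$.
If instead $q=0$ is imposed linearly, then $D$ and the multiplier form an
auxiliary pair, and their elimination gives \eqref{HT}.

The canonical Poisson brackets imply, for 2-forms $\beta,\beta'$ of compact
support, that
\be
\left\{\int\beta\cdot B\,,\int\beta'\cdot D\right\}_{PB}
=\int\beta\wedge\rd\beta'\,.
\ee
The right-hand side is antisymmetric in $(\beta,\beta')$, and hence
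$\{b,q\}_{PB}=0$. The chirality constraints therefore commute with $\cH(b)$,
and their algebra is the same for all interactions. For $\cH=\frac12|b|^2$ and
scalar $\mu$ we have
\be
\tilde\cL_{(2)}=D\cdot(E-B)-\tfrac14(1+\mu)|D-B|^2\,,
\ee
which is the Hamiltonian model of \cite{MT}.

\subsection{The covariant action}\label{ssec:cov}

We now allow any metric $g$, and we allow $\cV$ to depend on other fields
$\varphi$. We also generalise the field strength to $\cF=d\cA-\cC$, where the
3-form $\cC$ is either given or constructed from the other fields. The
covariant Lagrangian is
\be\label{L}
\boxed{\;\cL=\cF^-\!\wedge\cF^+-2(\cF^--Q)\wedge(\cF^+-P)-2\cV(P)
+Q\wedge\lambda Q+d\cA\wedge\cC\;}
\ee
Here $P$ is a self-dual and $Q$ an anti-self-dual auxiliary 3-form. The
multiplier $\lambda$ is a linear map from anti-self-dual to self-dual forms,
symmetric in the sense that $Q\wedge\lambda Q'=Q'\wedge\lambda Q$. The device of
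putting the interaction on an auxiliary field is due to Ivanov and Zupnik
\cite{IZ}, and it was applied to PST actions for chiral forms in \cite{Ferko}.

In an orthonormal frame we write $Q=(x,-x)$ and $\lambda Q=(\lambda x,\lambda x)$,
so that $\lambda$ becomes a symmetric matrix and
$Q\wedge\lambda Q=2x\cdot\lambda x$. For $\cV=0$ the field $P$ imposes
$Q=\cF^-$. If also $\cC=0$ and $\lambda$ is a multiple of the identity, we then
recover \eqref{LMT}.

To find the field equations, it is convenient to define
\be\label{PQZ}
\cP=P+R(P)\,,\qquad \cQ=Q-\lambda Q\,,\qquad \cZ=\cF-\cP-\cQ\,,
\ee
so that $\cZ^+=\cF^+-P+\lambda Q$ and $\cZ^-=\cF^--Q-R$. Variation of $\cF$ in
the first two terms of \eqref{L} gives
\be
\delta\cF\wedge\cF-2\,\delta\cF\wedge\cQ-2\,\delta\cF^-\wedge\cZ^+ .
\ee
The general variation at fixed $(g,\varphi)$ is therefore
\be\label{var}
\begin{aligned}
\delta\cL={}&d(\delta\cA\wedge d\cA)-2\,d\delta\cA\wedge\cQ
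+Q\wedge(\delta\lambda)Q\\
&+2(\delta Q-\delta\cF^-)\wedge\cZ^++2\,\cZ^-\wedge\delta P\,.
\end{aligned}
\ee
The $(P,Q)$ equations are $\cZ=0$, and the $\cA$ equation is then $d\cQ=0$. This
is the covariant version of \eqref{2Dsplit}. The $\lambda$ equation is $Q=0$,
which implies the $\cA$ equation. The full set of equations is thus
\be
Q=0\,,\qquad P=\cF^+\,,\qquad \cF^-=R(\cF^+)\,,
\ee
with $\lambda$ undetermined. We have obtained \eqref{SD} without any
integration or gauge choice, and without any assumption about topology.

The same conclusion holds if $\lambda$ is restricted, provided that its allowed
variations include a definite quadratic form. For example, we could replace
$Q\wedge\lambda Q$ by Siegel's term $\sqrt{-g}\,\lambda^{\mu\nu}T_{\mu\nu}(Q)$,
where
\be
T_{\mu\nu}(Q)=\tfrac12Q_{\mu\rho\sigma}Q_\nu{}^{\rho\sigma}\,.
\ee

\subsection{Siegel symmetry}\label{ssec:sym}

For any vector field $\xi$, the action is invariant under
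\be\label{SS}
\begin{aligned}
\delta_\xi\cA&=\iota_\xi\cQ\,, &\qquad \delta_\xi P&=0\,,\\
\delta_\xi Q&=(d\iota_\xi\cQ)^-\,, &\qquad
(\delta_\xi\lambda)Q&=-(L_\xi\cQ)^+-\lambda(L_\xi\cQ)^-\,,
\end{aligned}
\ee
where $L_\xi=d\iota_\xi+\iota_\xi d$ is the Lie derivative. The metric and the
other fields are inert.

We first check that the last formula, read as an identity in $Q$, defines a
symmetric map $\delta_\xi\lambda$. Replacing $Q$ by $fQ$, for a function $f$,
produces a term $-\xi(f)(\cQ^++\lambda\cQ^-)$, which is zero. Hence no
derivatives of $Q$ occur. Next, for any $Q'$, with $\cQ'=Q'-\lambda Q'$, we have
\be\label{QdlQ}
Q'\wedge(\delta_\xi\lambda)Q=-\cQ'\wedge L_\xi\cQ\,.
\ee
This is symmetric because $\cQ'\wedge\cQ\equiv0$, by the symmetry of $\lambda$.

To verify the invariance we substitute \eqref{SS} into \eqref{var}. The second
line vanishes, and \eqref{QdlQ} gives
\be
\delta_\xi\cL=d(\iota_\xi\cQ\wedge d\cA)-d\iota_\xi\cQ\wedge\cQ
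-\cQ\wedge\iota_\xi d\cQ\,.
\ee
The form $\cQ\wedge d\cQ$ vanishes because its degree exceeds the dimension, so
$\cQ\wedge\iota_\xi d\cQ=\iota_\xi\cQ\wedge d\cQ$. We conclude that
\be
\delta_\xi\cL=d\left[\iota_\xi\cQ\wedge(d\cA-\cQ)\right].
\ee
The variation of $\cA$ is zero on shell, as expected of a Siegel symmetry. For
$\cV=0$ the action and its symmetry are of the kind studied in \cite{KM,MMM},
and we claim no novelty for that case. The interaction is compatible with the
symmetry because $P$ is invariant off shell.

These transformations have a geometrical meaning. The multiplier specifies, at
each point, the subspace
\be
\Gamma=\{Q-\lambda Q\}
\ee
of 3-forms, on which the wedge product vanishes, and $\delta_\xi\lambda$ drags
this subspace along $\xi$. We may therefore restrict $\Gamma$ to be the space of
anti-self-dual forms of a second Lorentzian metric $\bar g$, provided that this
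space contains no non-zero $g$-self-dual form, as is true for $\bar g$ near $g$.
The transformation of the multiplier is then simply
\be
\delta_\xi\bar g=L_\xi\bar g\,.
\ee
The $\bar g$ equation still implies $Q=0$. Indeed, if a deformation of $\Gamma$
takes $\cQ$ to $\cQ+\Delta\cQ$, then $Q\wedge(\delta\lambda)Q=-\cQ\wedge\Delta\cQ$,
as in \eqref{QdlQ}. In a $\bar g$-orthonormal frame $\cQ=(\bar x,-\bar x)$, and a
rescaling of the timelike frame 1-form gives $\Delta\cQ\propto(\bar x,0)$, so
that $\cQ\wedge\Delta\cQ\propto|\bar x|^2$.

Only the conformal class of $\bar g$ appears, so this version of the action has
the same number of multiplier components as Siegel's. The map $\lambda(\bar g)$
and the separate diffeomorphisms of $\bar g$ have counterparts in Hull's
two-metric form \cite{Hull} of Sen's action. There the second metric is a
background for a propagating field of negative energy. Here it is varied, and
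its equation removes the second field.

Finally, we compare with \cite{MT}. Take the free theory in flat spacetime,
with $\lambda$ a multiple of the identity and $\xi=f\partial_t$. Then
$\cQ=((1-\lambda)x,-(1+\lambda)x)$ with $x=\frac12(E-B)$, and \eqref{QdlQ} gives
\be
N\cdot(\delta_\xi\lambda)N=f\dot\lambda-\tfrac12(1-\lambda^2)\dot f
-\tfrac12(1-\lambda)^2\,\nabla f\cdot N\times N\,.
\ee
This is the transformation of the scalar multiplier found in \cite{MT}, with
parameter $-\frac12(1-\lambda)f$. Its singularity arises from replacing the
matrix $\delta_\xi\lambda$ by the scalar $N\cdot(\delta_\xi\lambda)N$. The same
replacement, with $N=x/|x|$, leaves \eqref{L} unchanged for any $\cV$.

\subsection{Interlude: can the multiplier be gauged away?}\label{ssec:nogo}

It was left open in \cite{PST96} whether Siegel's action has enough gauge
symmetry to remove its multiplier in more than two dimensions. The
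transformations used for this purpose in \cite{MT} depend on $N$. We now show
that some such singularity is unavoidable.

Consider the free theory in Minkowski spacetime with $(P,Q)$ eliminated,
\be
\cL=\cF^-\wedge\cF^++\cF^-\wedge\lambda\cF^-\,,
\ee
where $\lambda$ may be restricted to any linear subspace. Take any infinitesimal
invariance of the action with compact support. Suppose that, at $\lambda=0$, the
variation $\delta\lambda$ tends uniformly to a limit $\epsilon$ as $\cA$ is scaled
to zero, and that this limit is independent of $\cA$. We claim the following.
\begin{itemize}
\item If $\epsilon$ is a multiple of the identity, as it must be for
\eqref{LMT}, then $\epsilon=0$.
\item In general $\epsilon=\delta_\xi\lambda|_{\lambda=0}$ for some vector field
$\xi$.
\end{itemize}

To see this, let $Q=d\cA_0$ be any closed anti-self-dual form. At $\lambda=0$
the configuration $\cA=s\cA_0$ solves the $\cA$ equation, so invariance of the
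action requires $s^2\int Q\wedge(\delta\lambda)Q=0$. Dividing by $s^2$ and letting
$s\to0$, we get $\int Q\wedge\epsilon Q=0$. By polarization,
$\int Q_1\wedge\epsilon Q_2=0$ for any two such forms, which may be complex. We
choose plane waves
\be
Q_j=(x_j,-x_j)\,e^{i\omega_j(t-n_j\cdot\sigma)}\,,\qquad |n_j|=1\,,\qquad
n_j\times x_j=x_j\,,
\ee
with future null momenta $\ell_j$. The Fourier transform $\hat\epsilon$, which is
analytic because $\epsilon$ has compact support, must then satisfy
\be\label{FT}
x_1\cdot\hat\epsilon(\ell_1+\ell_2)\,x_2=0\,.
\ee
For $n_1$ and $n_2$ distinct but close, we can arrange that $x_1\cdot x_2\ne0$,
and the sums $\ell_1+\ell_2$ fill an open set. If $\hat\epsilon$ is a multiple of
the identity it vanishes on this set, and hence everywhere. This proves the
first claim.

For the second claim, fix a future timelike momentum $\ell$ and go to its rest
frame, in which $n_2=-n_1$ and the direction of $n_1$ is arbitrary. Let $u$ and
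$u'$ be the unit simple 2-forms of two orthogonal planes. We can choose $n_1$ so
that $n_1\times u=u'$, and take $x_{1,2}=u\pm u'$. Then \eqref{FT} becomes
$u\cdot\hat\epsilon u=u'\cdot\hat\epsilon u'$. Now, two planes in 5-space that
share a line are both orthogonal to some third plane, and for any two planes
there is a plane that shares a line with each. It follows that
$u\cdot\hat\epsilon u$ has the same value $c$ for all planes. A quadratic form that
vanishes on all simple 2-forms is a combination of the Pl\"ucker quadrics
$x\times x$, so
\be
x\cdot\hat\epsilon(\ell)\,x=c\,|x|^2+w\cdot(x\times x)
\ee
for some vector $w$. The right-hand side is a combination of the components
$T_{0\nu}(Q)$, so its covariant form is $\ell^\mu\zeta^\nu T_{\mu\nu}(Q)$ for some
$\zeta(\ell)$. By analyticity, $Q\wedge\epsilon Q=h^{\mu\nu}T_{\mu\nu}(Q)$ for a
traceless symmetric tensor $h$ whose linearized Weyl tensor vanishes. By the
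linearized Weyl-Schouten theorem, $h$ is the traceless part of
$\partial_{(\mu}\xi_{\nu)}$ for some $\xi$. This proves the claim, because
\eqref{QdlQ} is a non-zero constant times $\partial^\mu\xi^\nu T_{\mu\nu}(Q)$ when
$\lambda=0$ and $Q'=Q$.

In this sense \eqref{SS} is the whole of the non-singular Siegel symmetry at the
6D vacuum. The multiplier is left arbitrary by the field equations and has no
effect on any other field, but non-singular gauge transformations do not suffice
to remove it.

\subsection{Derivation of the Hamiltonian formulations}\label{ssec:derive}

We return to general $\cV$, and define
\be\label{W}
\cW=2\cV-R\wedge P\qquad\Rightarrow\qquad \delta\cW=\cP\wedge\delta\cP\,,
\ee
where only $P$ is varied. Expansion of the products shows that \eqref{L} is
identically equal to
\be\label{Lgeo}
\cL=\cF\wedge(\cP-\cQ)-\cQ\wedge\cP-\cW-\cZ^-\wedge\cZ^++d\cA\wedge\cC\,.
\ee
The last term plays no role in this subsection, and should be understood as an
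addition to each Lagrangian below. When $\cZ=0$ we have
\be\label{Lred}
\cL=\cQ\wedge\cP-\cW\,.
\ee

Choose coordinates for which the slices of constant $t$ are spacelike, and write
$\cP=(e,b)$. We assume from now on that the map $P\mapsto b$ is smoothly
invertible, which is the condition that \eqref{SD} can be solved for $E$. It
holds for weak fields if $R=O(P^2)$, and we shall see that it holds for all
fields on the M5-brane. We may then define
\be\label{Hdef}
\cH(b)=\tfrac12(\cW+e\cdot b)\,.
\ee
By \eqref{W} and \eqref{wedge} we have $\delta\cW=e\cdot\delta b-b\cdot\delta e$.
Hence $\delta\cH=e\cdot\delta b$, which means that $e=H(b)$. There are now two
cases of interest.
\begin{itemize}
\item $\Gamma$ is varied, and contains no purely electric form. Then
$\cQ=(-\mu q,q)$ for a symmetric matrix $\mu$, which in Minkowski coordinates is
$\mu=(1-\lambda)(1+\lambda)^{-1}$. The equation $\cZ=0$ and the Lagrangian
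\eqref{Lred} become
\be\label{common}
\begin{gathered}
B=b+q\,,\qquad E=H(b)-\mu q\,,\\
\cL=-b\cdot\mu q+H(b)\cdot(b-q)-2\cH(b)\,.
\end{gathered}
\ee
With $D=b-q$, the first line is the $D$ equation in \eqref{L2eqs}, and its
substitution into \eqref{L2} gives the second line. Thus \eqref{L} and \eqref{L2}
reduce to the same Lagrangian on elimination of their auxiliary fields. Each
field is eliminated by its own equation, which is locally possible wherever the
matrix $\partial H/\partial b+\mu$ is invertible. This includes $\lambda=0$,
where $P=\cF^+$.
\item $\Gamma$ is not varied, but is fixed to be the space $\Gamma_0$ of purely
electric forms. In an orthonormal frame adapted to the slices this means
$\lambda=-1$. Now $\cZ=0$ gives $b=B$ and $\cQ=(E-H(B),0)$, and \eqref{Lred}
becomes $\cL_{HT}$. The field equation $d\cQ=0$ is
\be\label{HTeq}
\rd\left[E-H(B)\right]=0\,.
\ee
For linear self-duality, this way of passing from Siegel-type actions to PST
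actions was noted in \cite{PST98,MMM}.
\end{itemize}

We may also start from a rotation-invariant $\cH$, provided that the map
$b\mapsto p=\frac12(H+b)$ is smoothly invertible. With $r=\frac12(H-b)$, define
\be
P=(p,p)\,,\qquad R=(r,-r)\,,\qquad \cV=\cH-\tfrac12H\cdot b+r\cdot p\,.
\ee
Then $\delta\cV=2r\cdot\delta p=R\wedge\delta P$, as required. A Lorentz boost acts
by $\delta p=\omega\times p$, which gives
\be
\delta\cV=\tfrac12\,\omega\cdot(H\times H-b\times b)\,.
\ee
Every Lorentz-invariant HT theory with this invertibility property therefore has
a counterpart of the form \eqref{L}. This correspondence between $\cH$ and $\cV$
is essentially that of \cite{Ferko}.

\subsection{Coupling to gravity and other fields}\label{ssec:grav}

Now let $g$ and $\varphi$, and hence $\cC$, vary along with $\cA$. A change of
metric changes the meaning of self-duality, so the auxiliary fields must vary
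too. We vary $P$ in any way that keeps it self-dual, and we vary $(Q,\lambda)$ so
that the form $\cQ$ and the subspace $\Gamma$ are unchanged. From \eqref{Lgeo} and
$\cQ=\cF-\cP-\cZ$ we find
\be
\delta\cL=\delta\cF\wedge(2\cP-\cF)+\delta(d\cA\wedge\cC)+\Theta+Y\wedge\cZ\,,
\qquad \Theta:=\cP\wedge\delta\cP-\delta\cW\,,
\ee
for some non-singular 3-form $Y$. Using $\cF=d\cA-\cC$, and omitting a total
derivative, we obtain
\be\label{master}
\delta\cL=2\,\delta\cF\wedge\cP+2\,d\delta\cA\wedge\cC+\cC\wedge\delta\cC
+\Theta+Y\wedge\cZ\,.
\ee
By \eqref{W}, $\Theta$ does not depend on the choice of $\delta P$. It is linear in
$(\delta g,\delta\varphi)$, with coefficients that depend only on $(P,g,\varphi)$.

Apart from the last term, the coefficients in \eqref{master} contain none of
$\cA$, $Q$ and $\lambda$. They are therefore the same for the Siegel theory as
for the HT theory, for which the fixed subspace $\Gamma_0$ is independent of the
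metric. In both theories the field equations imply that $\cZ=0$ and $b=B$. It
follows that {\it the Einstein and matter equations of the two theories are
identical}, and that they involve $\cA$ only through $B$.

\subsection{Comparison with the HT theory}\label{ssec:compare}

Let spacetime be the product of a time interval containing $t=0$ and a compact
space $X$ without boundary. The fields $(g,\varphi)$ may be either backgrounds or
dynamical. We count Siegel solutions modulo exact shifts of $\cA$, disregarding
the undetermined multiplier as in \cite{MT}. We count HT solutions modulo all
shifts of $\cA$ that preserve $B$. These shifts are gauge invariances by
\eqref{var}, since $d\delta\cA$ and $\cQ$ then both lie in $\Gamma_0$.

Every Siegel solution is an HT solution. Conversely, given an HT solution, the
shift
\be
A\ \to\ A-\int_0^t\!dt'\,\left[E-H(B)\right]
\ee
is closed, by \eqref{HTeq}. It is therefore an HT gauge transformation, and it
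sets $E=H(B)$. The other field equations continue to hold, by the result of the
previous subsection.

Next, suppose that two Siegel solutions have the same $(B,g,\varphi)$. They then
have the same $E$, so their potentials differ by a closed spacetime 2-form. Any
closed 2-form can occur, and it is a Siegel gauge transformation only if it is
exact. Since spacetime retracts onto $X$, we conclude that {\it the Siegel
solutions corresponding to any given HT solution form an affine space for
$H^2_{\rm dR}(X)$}.

The difference between two such solutions is fixed for all times by its value
at one time, so it cannot be switched on in a finite time interval. It is a
global symmetry of the Siegel theory, whereas it is a gauge symmetry of the HT
theory. This establishes the inequivalence expected in \cite{MT}: the natural map
between the two solution spaces is one-to-one if and only if
$H^2_{\rm dR}(X)=0$.

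\section{The M5-brane}

For an M5-brane of unit tension, $g$ is the induced metric and $\cC$ is the
pullback of the 3-form potential of 11D supergravity. With $G_4=d\cC$ and
$G_7=d\cC_6-\frac12\cC\wedge G_4$, the action is
\be\label{M5}
S=\int\left(\tfrac12\cL+\cC_6\right),\qquad
\cV=\sqrt{-g}\left[1-2(y-1)^2-\frac{I}{8y^2}\right],
\ee
where $\cL$ is given by \eqref{L}, $y>0$ is an auxiliary scalar, and
\be
I=\tfrac16T_{\mu\nu}(P)T^{\mu\nu}(P)=|p|^4-|p\times p|^2\,.
\ee
The last expression is for an orthonormal frame, with $P=(p,p)$. Other
auxiliary-field forms of the Born-Infeld interaction are given in
\cite{IZ,Ferko}.

\subsection{The Born-Infeld Hamiltonian}

To verify that \eqref{M5} describes the M5-brane, we rotate the frame so that
the only independent non-zero components of $p$ are $p_{12}=p_1$ and
$p_{34}=p_2$. Then $I=(p_1^2-p_2^2)^2$. The $y$ equation is $16y^3(y-1)=I$, which
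has a unique positive root; this root is a smooth function of $P$, and we use it
to eliminate $y$. Setting $z=(p_1^2-p_2^2)/(4y^2)$, we have $z^2=1-1/y<1$, and
hence
\be\label{zeq}
p_1^2-p_2^2=\frac{4z}{(1-z^2)^2}=\frac1{(1-z)^2}-\frac1{(1+z)^2}\,.
\ee
From $\delta\cV=2r\cdot\delta p$ we get $(r_1,r_2)=(-zp_1,zp_2)$. As $e=p+r$ and
$b=p-r$, it follows that
\be
(b_1,b_2)=\left((1+z)p_1,(1-z)p_2\right),\qquad
(e_1,e_2)=\left((1-z)p_1,(1+z)p_2\right).
\ee
Equation \eqref{zeq} is now equivalent to
\be
\frac{1+z}{1-z}=\sqrt{\frac{1+b_1^2}{1+b_2^2}}\,,
\ee
which determines $z$, and hence $P$, for every $b$. It also shows that
$e_i=\partial\cH/\partial b_i$ for
\be\label{BI}
\cH=\sqrt{(1+b_1^2)(1+b_2^2)}=\sqrt{1+|b|^2+\tfrac14|b\times b|^2}\,.
\ee
The additive constant agrees with \eqref{Hdef} at $P=0$, and the inverse map
$p=\frac12(H+b)$ is smooth.

This is the Born-Infeld function of the M5-brane \cite{PS,BLNPST,BST}. When
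$\Gamma$ is fixed to $\Gamma_0$, the action \eqref{M5} therefore becomes the
M5-brane action of \cite{BLNPST}, with the PST scalar equal to $t$. When $\Gamma$
is varied it is a manifestly covariant action with the Siegel symmetry
\eqref{SS}, and with the same equations for the embedding.

\subsection{$\kappa$-symmetry}

Now let the brane be embedded in an on-shell 11D supergravity superspace. We
use the following result of \cite{BLNPST} (see also \cite{APPS}). The PST action
is invariant when the superspace coordinates are varied along the purely
spinorial vector $\Pi\kappa$, with $\delta\cA=\iota_\kappa\cC$ and with the PST
scalar inert. Here $\kappa$ is an arbitrary local spinor, $\iota_\kappa$ denotes
contraction with $\Pi\kappa$, and $\Pi$ is a rank-16 projector that depends on
$\cA$ only through the undifferentiated field $B$. We claim that \eqref{M5} is
invariant under the same transformation, with $\Pi(B)$ replaced by $\Pi(b)$ and
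with suitable variations of $(P,Q,\lambda)$.

For any variation of this form we have $\delta\cC=d\iota_\kappa\cC+\iota_\kappa G_4$
and $\delta\cF=-\iota_\kappa G_4$. Up to total derivatives,
\be
2\,d\delta\cA\wedge\cC+\cC\wedge\delta\cC=-\iota_\kappa(\cC\wedge G_4)\,,\qquad
\delta\cC_6=\iota_\kappa d\cC_6\,,
\ee
so \eqref{master} gives
\be\label{kappa}
\delta S=\int\left[\cP\wedge\iota_\kappa G_4+\iota_\kappa G_7
+\tfrac12\Theta\right]+\tfrac12\int Y\wedge\cZ\,.
\ee
The variation of the induced metric along a purely spinorial vector involves no
derivative of that vector. The bracket is therefore linear in the
undifferentiated spinor $\Pi\kappa$, with coefficients that depend only on the
embedding and on the value of $P$ at the same point.

Apply \eqref{kappa} first to the PST action, for which $\cZ=0$ and $b=B$. Since
$\kappa$ is arbitrary, the known invariance implies that the bracket vanishes
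pointwise. Since $B$ can take any value at a given point, the bracket vanishes
for every $P$ when the projector is $\Pi(b)$. This is an algebraic identity, so
it also holds when $\Gamma$ is arbitrary and $\cZ\ne0$. By \eqref{var}, the
remaining term in \eqref{kappa} is cancelled by the additional variations
$\delta P=\frac12Y^+$ and $\delta Q=-\frac12Y^-$. This proves the claim. A local
time coordinate has been used to parametrize the transformations, but it does
not appear in the action.

There is one qualification, common to all quadratic constraints. Our deduction
of $Q=0$ from the $\lambda$ equation assumed that $Q$ is real-valued. For
Grassmann-valued fields that equation also permits nilpotent values of $Q$, which
must be excluded by hand. This affects neither the invariance of the action nor
its bosonic solutions.

\subsection{Dynamics of the extra modes}

Consider a flat M5-brane with $X=T^5$, and choose a constant $\cC$ such that
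$B=f+\nabla\times A$ for a constant 2-form flux $f$. The extra modes of
subsection \ref{ssec:compare} may be taken to be the spatial average
$\langle A\rangle$. In the free theory $\langle\dot A\rangle=f$ for every
solution, so these modes decouple from the HT variables. We now show that this
fails for the M5-brane.

Take $f$ to be a non-zero anti-self-dual form on the $T^4$ orthogonal to the
$\sigma^5$ direction. Let $a(\sigma^5)$ be a periodic function that moves
uniformly around a circle in the space of self-dual 2-forms on this $T^4$. From
\eqref{BI} we have $\cH H=B+\frac12(B\times B)\times B$. For $B=a'+f$ this gives
\be
H=v_+a'+v_-f\,,\qquad
v_\pm=\frac{1\pm\frac12\left(|a'|^2-|f|^2\right)}{\cH}\,,
\ee
and both $v_\pm$ are constants. Hence
\be
A=a(\sigma^5+v_+t)+v_-t\,f\,,\qquad \mathbb A=0\,,
\ee
is an exact solution of $E=H(B)$.

As an HT solution this is periodic in time, but $\langle A\rangle$ drifts at the
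rate $v_-f$. The rate depends on the amplitude of the wave, and it changes sign
at $|a'|^2=|f|^2+2$. Because $B$ is periodic, the mean rate cannot be altered by
adding any functional of $B$ to $\langle A\rangle$. The extra modes are therefore
driven by the HT variables.

\section{Higher dimensions}

Apart from the second claim of subsection \ref{ssec:nogo}, the derivations of
section \ref{sec:6D} used only the following facts. The field strength has odd
degree, equal to half the dimension. The wedge product, the duality operator and
the cross products have the properties listed in the Introduction. A boost acts
on a self-dual form $(p,p)$ by $\delta p=\omega\times p$. All of this holds for any
$k\ge1$.

The Lagrangians \eqref{L2} and \eqref{L}, the transformations \eqref{SS} and the
variation \eqref{master} therefore apply as written, with $P$, $Q$ and $\cC$ now
$(2k+1)$-forms. The comparison with the HT theory applies with
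$H^{2k}_{\rm dR}(X)$ in place of $H^2_{\rm dR}(X)$. No classification of the
invariants of a self-dual form is needed, because $\cV$ is arbitrary.

The first claim of subsection \ref{ssec:nogo} also holds for all $k\ge1$. Its
proof fails for $k=0$, as it must, because there is then only one direction of
propagation for an anti-self-dual wave. The second claim used properties of
2-forms in 5-space, and we make no such claim for $k>1$.

Finally, $\cV$ may contain covariant derivatives of $P$, with $R$ defined as its
variational derivative. Since $\delta_\xi P=0$, subsections \ref{ssec:cov} and
\ref{ssec:sym} are unchanged, up to total derivatives. Higher-derivative
corrections to self-duality of this type can thus be included without modifying
the Siegel transformations.

\section{Summary and Discussion}

We have extended the realization in \cite{MT} of a chiral $2k$-form defined
modulo exact forms from free fields in flat spacetime to self-interacting fields
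coupled to gravity and matter. The field strength is split into an interacting
part and a free part of the opposite duality, and only the free part sees the
Lagrange multiplier. For this reason both the Siegel transformations and the
algebra of Hamiltonian constraints are independent of the interaction. For the
M5-brane, the construction provides the action whose absence was noted in
\cite{PST98,MMM}.

The Siegel and HT theories come from the same Lagrangian \eqref{L}, according to
whether the multiplier is varied or is fixed to a particular value. They have
the same local dynamics and the same gravitational sources. Their solution
spaces differ by exactly $H^{2k}_{\rm dR}(X)$, and our M5-brane example shows
that interactions can drive the corresponding modes.

The covariant action needs neither a scalar with non-null gradient nor a second
propagating field. The price is the usual one for Siegel's method: the
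constraint is quadratic, and for $k\ge1$ the multiplier cannot be removed by
gauge transformations that are continuous at the free vacuum. We have not
addressed quantization. Siegel symmetry is anomalous already in 2D \cite{IS}, and
its interpretation as the diffeomorphism symmetry of a second metric suggests
that the higher-dimensional anomaly should be studied as a gravitational anomaly
for that metric.

\end{document}
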